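\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\C{\mathbf{C}}
\def\G{\mathbf{G}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\X{\mathfrak{X}}
\def\O{\mathcal{O}}
\def\W{\mathcal{W}}
\def\B{\mathcal{B}}
\def\p{\partial}
\def\we{\wedge}
\def\eps{\varepsilon}
\def\inn#1#2{\left\langle#1\,\vert\,#2\right\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title[Transverse Poisson structures and their Casimirs]
{Transverse Poisson structures are determined by their Casimirs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D17, 17B08, 14J17}

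\begin{abstract}
We consider a transverse slice to any non-regular nilpotent orbit in a complex simple Lie algebra, and we give
generators for the module of all brackets on it that have the Chevalley invariants as Casimirs. Up to a constant,
the transverse Poisson structure is the only such bracket of negative quasi-degree. This extends a theorem of
Damianou, Sabourin and Vanhaecke from the subregular orbit to all orbits. We then prove that the variety of
nilpotent elements of the slice carries only one bracket of quasi-degree $-2$, up to a constant. Finally, without
assuming homogeneity, we determine exactly for which orbits the Casimirs and the generic leaves determine the germ
of the Poisson structure up to holomorphic isomorphism.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
By Weinstein's splitting theorem \cite{WE}, a submanifold that is transverse to a symplectic leaf of a Poisson
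manifold inherits a Poisson structure, whose germ depends only on the leaf. For a complex simple Lie algebra $\g$
of rank $\ell$ the leaves are the adjoint orbits. At a nilpotent element $e$ one can choose an affine slice $N$,
with a contracting action of $\C^*$, on which the transverse Poisson structure $\pi$ is polynomial
(\cite{CR}, \cite{SA}) and quasi-homogeneous of quasi-degree $-2$ (\cite{DSV}). The Chevalley invariants
$G_1,\dots,G_\ell$ restrict to Casimirs $\chi_1,\dots,\chi_\ell$ of $\pi$. We write $\dim N=\ell+2r$, and we assume
that $e$ is not regular, so that $r\geq1$.

\smallskip

The main theorem of Damianou, Sabourin and Vanhaecke \cite{DSV} concerns the subregular orbit, which is the case
$r=1$. It says that $\pi$ is then a constant multiple of the determinantal bracket of $\chi_1,\dots,\chi_\ell$. Thus
the Casimirs determine the Poisson structure, and so does the singular surface $N_0=N\cap\mathcal N$, where
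$\mathcal N$ is the nilpotent cone. Their argument starts from the fact that two brackets with $\dim N-2$ common
independent Casimirs are proportional. For $r>1$ the brackets with the given Casimirs form a module of rank
$r(2r-1)$, and the determinantal formula only gives the exterior power $\pi^r$ (see \cite{KO} and \cite{PPY}).

\smallskip

In this article we remove the restriction on the orbit. By a \emph{bracket} we mean a skew-symmetric biderivation;
the Jacobi identity is not required. We prove in Theorem \ref{thm:gen} that the polynomial brackets on $N$ with
Casimirs $\chi_1,\dots,\chi_\ell$ are exactly the bivector fields
\begin{equation}\label{eq:intro}
  \sum_{j=1}^\ell a_j\,\pi_j+\sum_{i<j}b_{ij}\,X_{q_i}\we X_{q_j},\qquad a_j,\,b_{ij}\in\C[N].
\end{equation}
Here the $X_{q_i}$ are the Hamiltonian vector fields of the coordinates, and $\pi_1=\pi,\pi_2,\dots,\pi_\ell$ are
explicit brackets built from the gradients of the invariants. \emph{The only ones of negative quasi-degree are the
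constant multiples of $\pi$} (Theorem \ref{thm:unique}). For every orbit, $\pi$ can therefore be computed from its
Casimirs by solving a finite system of linear equations. Formula (\ref{eq:intro}) is an analog for bivector fields
of Dixmier's theorem \cite{DI} on the vector fields that annihilate the invariants. The proof uses the Jacobian
module of $\chi$ (compare \cite{PA}). For hypersurfaces, the idea of reading off the Poisson matrix from a
resolution of the Jacobian ideal is due to Lehn, Namikawa, Sorger and van Straten \cite{LNSS2}.

\smallskip

Our second result is that \emph{the singular variety $N_0$ carries, up to a constant, a unique bracket of
quasi-degree $-2$}, and none of lower quasi-degree (Theorem \ref{thm:N0}). Namikawa \cite{NA} proved that two
symplectic forms of the same non-zero weight on a conical variety differ by an equivariant automorphism. He raised
the finer problem of uniqueness up to a constant and solved it in several examples, including one series of
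hypersurfaces $N_0$. Theorem \ref{thm:N0} solves it for all $N_0$, and needs neither closedness nor
non-degeneracy. A related recent result is Odaka's Bochner principle \cite{OD}, which shows that such tensors are
parallel when the grading comes from a Calabi--Yau cone metric. We do not use it.

\smallskip

Without homogeneity one can only expect uniqueness up to isomorphism. Consider the holomorphic Poisson structures
near $e$ that have the Casimirs $\chi_j$ and have rank $2r$ at the regular elements. We prove in Theorem
\ref{thm:hol} that \emph{all of them are isomorphic to $\pi$ if and only if $e$ does not belong to an explicit list
of orbits in types $B$, $C$, $F_4$ and $G_2$}. This list was found in \cite{LNSS1}, where it is shown that
$\chi:N\to\C^\ell$ is a formally universal Poisson deformation of $N_0$ precisely for the other orbits. That
theorem and Guenancia's Darboux theorem for symplectic singularities \cite[Appendix]{XZ} are the closest earlier
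results; the first is formal and the second concerns a single fiber. Our proof combines Theorem \ref{thm:unique}
with two classical tools, the period map and Moser's method.

\smallskip

The plan is as follows. In Section \ref{sec:casimirs} we describe $\pi$ near the points where its rank drops by
two. In Section \ref{sec:module} we determine the brackets with Casimirs $\chi_j$, and we treat arbitrary adjoint
orbits of semi-simple Lie algebras. Section \ref{sec:N0} deals with $N_0$ and Section \ref{sec:hol} with the
holomorphic case. Examples are given in Section \ref{sec:examples}.

\section{Transverse Poisson structures and their Casimirs}\label{sec:casimirs}
In this section we fix the notation, mostly that of \cite{DSV}, and we make the local computation on which the
rest of the paper is based.

Let $\G$ be the adjoint group of $\g$, let $\inn\cdot\cdot$ be the Killing form, and let $\g(x)$ denote the
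centralizer of $x$. Let $\h$ be a Cartan subalgebra and $\W$ the Weyl group. We take $G_1(x)=\frac12\inn xx$ and
we order the degrees $d_j$ of the $G_j$ increasingly. Then $d_\ell$ is the Coxeter number, and
\begin{equation}\label{eq:degrees}
  d_j+d_{\ell+1-j}=d_\ell+2,\qquad d_j>2\ \text{ for }j>1,\qquad d_j<d_\ell\ \text{ for }j<\ell.
\end{equation}
Let $e$ be a non-regular nilpotent element, possibly zero, and let $(h,e,f)$ be an $\mathfrak{sl}_2$-triple. Let
$\g(i)$ be the eigenspaces of $\ad_h$, and let $\lambda:\C^*\to\G$ act by $t^{-i}$ on $\g(i)$. We choose an
$\ad_h$-invariant complement $\n$ to $\g(e)$ and put
$$
  N=e+\n^\perp,\qquad R=\C[N]=\C[q_1,\dots,q_k],\qquad k=\ell+2r.
$$
Slodowy's action $\rho_t=t^2\Ad_{\lambda(t)}$ contracts $N$ to $e$. A tensor field has \emph{quasi-degree} $w$ if
pull-back by $\rho_t$ multiplies it by $t^w$. The linear coordinates $q_i$, centered at $e$, have quasi-degrees
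$n_i+2$, where the $n_i\geq0$ are the highest weights of $\g$ as an $\mathfrak{sl}_2$-module. The quasi-degree of
$\chi_j$ is $2d_j$.

The decomposition $\g=\n^\perp\oplus[\n,x]$ holds for $x=e$, hence, using $\rho$, for every $x\in N$. In particular
$\G\times N\to\g$ is smooth. For $\varphi\in R$, let $\nabla\varphi(x)\in\g$ be the element that induces
$d\varphi(x)$ on $\n^\perp$ and is orthogonal to $[\n,x]$. It is polynomial in $x$, and $\nabla\chi_j$ is the
restriction of the gradient $\nabla G_j$. We define brackets $\pi_1,\dots,\pi_\ell$ on $N$ by
\begin{equation}\label{eq:pij}
  \pi_j(\varphi,\psi)=\inn{\nabla G_j}{[\nabla\varphi,\nabla\psi]}.
\end{equation}
The $\chi_i$ are Casimirs of each $\pi_j$, because $[\nabla G_i,\nabla G_j]=0$. For $j=1$, (\ref{eq:pij}) is
Dirac's formula for the transverse Poisson structure $\pi$, called the ATP-structure in \cite{DSV}. Its leaves are
the components of the sets $N\cap\G\cdot x$, with the restriction of the Kostant--Kirillov form. Its rank at $x$ is
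$k-\dim\g(x)$.

Kostant's results \cite{KO} pass to $N$ by transversality (see also \cite[5.2]{SL}). The map
$\chi=(\chi_1,\dots,\chi_\ell)$ is flat, and its fibers are normal complete intersections that meet finitely many
orbits. The rank of $d\chi$ is $\ell$ exactly on the set $N_{reg}$ of regular elements. We put
$$
  V=\{x\in N\mid\dim\g(x)\leq\ell+2\},\qquad Z=N\setminus V.
$$

\begin{lemma}\label{lma:codim}
The codimension of $N\setminus N_{reg}$ is at least $3$, and that of $Z$ is at least $5$. The differentials
$d\chi_1,\dots,d\chi_{\ell-1}$ are independent at every point of $V$.
\end{lemma}
\begin{proof}
The two sets meet each fiber of $\chi$ in codimension at least $2$, resp.\ $4$, and they lie over the discriminant
hypersurface. This gives the first statement.

Let $\Gamma\subset\g$ be the closed $\G$-stable cone on which $dG_1,\dots,dG_{\ell-1}$ are dependent. It contains
no regular element. At a subregular nilpotent element $e'$ the rank of $(dG_1,\dots,dG_\ell)$ is $\ell-1$
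(\cite[8.3]{SL}). By homogeneity, $\nabla G_\ell(e')$ has weight $2d_\ell-2$ for the characteristic of $e'$. This
weight does not occur in $\g$, because the highest root has height $d_\ell-1$ and $e'$ is not regular. So
$dG_\ell(e')=0$ and $e'\notin\Gamma$. Therefore $\dim(\Gamma\cap\mathcal N)\leq\dim\g-\ell-4$. Since $\Gamma$ is a
cone, semicontinuity gives the same bound for all fibers of the adjoint quotient on $\Gamma$, hence for all orbits
in $\Gamma$. Thus $\Gamma\cap V=\emptyset$, and we conclude by transversality.
\end{proof}

We denote by $\X^p$ and $\Omega^p$ the modules of polynomial $p$-vector fields and $p$-forms on $N$. We shall
compare three graded $R$-modules:
\begin{enumerate}
\item the module $M\subset\X^2$ of brackets that have $\chi_1,\dots,\chi_\ell$ as Casimirs;
\item its submodule $D$, generated by the $X_{q_i}\we X_{q_j}$;
\item the \emph{Jacobian module} $C$, which is the cokernel of $d\chi:\X^1\to R^\ell$,
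  $v\mapsto\sum_jv(\chi_j)\eps_j$. The generator $\eps_j$ is given the quasi-degree $2(d_\ell-d_j)$.
\end{enumerate}
On $N_{reg}$ we have $M=D$ and $C=0$. The next lemma describes these modules at the remaining points of $V$. It is
a local version of the reduction to three variables in \cite{DSV}.

\begin{lemma}\label{lma:local}
Let $x\in V\setminus N_{reg}$, and let $\O_x$ be the ring of holomorphic germs at $x$. There are local coordinates
$z_1,\dots,z_{2r-2},y_1,y_2,y_3,\chi_1,\dots,\chi_{\ell-1}$ in which $F:=\chi_\ell$ does not depend on $z$ and
$$
  \pi=\sum_a\p_{z_{2a-1}}\we\p_{z_{2a}}+u\,\pi_y,\qquad
  \pi_y=F_1\,\p_2\we\p_3+F_2\,\p_3\we\p_1+F_3\,\p_1\we\p_2.
$$
Here $\p_i=\p_{y_i}$, the $F_i=\p_iF$ form a regular sequence, and $u$ is a unit. Let $J=(F_1,F_2,F_3)$, and let
$K$ be the module generated by the vector fields $F_i\p_j-F_j\p_i$. Then
\begin{equation}\label{eq:localM}
  M\otimes\O_x=\O_x\pi_y\ \oplus\ \bigoplus_aK\we\p_{z_a}\ \oplus\ \bigoplus_{a<b}\O_x\,\p_{z_a}\we\p_{z_b}.
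\end{equation}
Both $(M/D)\otimes\O_x$ and $C\otimes\O_x$ are isomorphic to $\O_x/J$, with respective generators $\pi$ and
$\eps_\ell$.
\end{lemma}
\begin{proof}
The splitting theorem provides the Darboux coordinates $z_a$ and a transverse factor of dimension $\ell+2$. The
Casimirs do not depend on $z$. By Lemma \ref{lma:codim} we can complete $\chi_1,\dots,\chi_{\ell-1}$ by
$y_1,y_2,y_3$ to a coordinate system on this factor. The zero set of $J$ is the set of non-regular elements, which
has codimension at least $3$. So the Koszul complex of $F_1,F_2,F_3$ is exact. This means that a vector field in
the directions $y$ annihilates $F$ if and only if it lies in $K$, and that a bivector field in these directions has
$F$ as a Casimir if and only if it is a multiple of $\pi_y$. We obtain (\ref{eq:localM}) and the formula for $\pi$.
The function $u$ does not vanish on $N_{reg}$, where $\pi$ has rank $2r$, so it is a unit.

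The Hamiltonian vector fields of the $z_a$ are the $\pm\p_{z_b}$, and those of the $y_i$ generate $K$. Moreover
$X_{y_1}\we X_{y_2}=u^2F_3\pi_y$, and cyclically. So $D\otimes\O_x$ is obtained from (\ref{eq:localM}) by replacing
$\O_x\pi_y$ with $J\pi_y$. Finally, the relations of $C$ are $\eps_j+(\p F/\p\chi_j)\eps_\ell=0$ for $j<\ell$, and
$F_i\eps_\ell=0$.
\end{proof}

\section{The brackets with prescribed Casimirs}\label{sec:module}
In this section we extend the isomorphism of Lemma \ref{lma:local} across $Z$. We then deduce the uniqueness of
$\pi$ and a list of generators for $M$.

\subsection{The Jacobian module}
We use the criterion of Buchsbaum and Eisenbud \cite{BE} in the following form. A complex $0\to E_n\to\dots\to E_0$
of finite free modules on a Cohen--Macaulay affine variety is exact if its fibers are exact outside a closed subset
of codimension at least $n$. Consider the complexes
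\begin{gather}
  0\longrightarrow R^\ell\xrightarrow{\ d\chi^\top\ }\Omega^1\xrightarrow{\ \pi^\sharp\ }\X^1
  \xrightarrow{\ d\chi\ }R^\ell,\label{eq:resC}\\
  0\longrightarrow S^2R^\ell\longrightarrow R^\ell\otimes\Omega^1\longrightarrow\Omega^2
  \xrightarrow{\ \we^2\pi^\sharp\ }\X^2.\label{eq:resD}
\end{gather}
In (\ref{eq:resD}) the first two maps are $\eps_i\eps_j\mapsto\eps_i\otimes d\chi_j+\eps_j\otimes d\chi_i$ and
$\eps_i\otimes\alpha\mapsto d\chi_i\we\alpha$, and the image of the last one is $D$. At a regular element the kernel
of $\pi^\sharp$ has the basis $d\chi_1,\dots,d\chi_\ell$, and its image is $\ker d\chi$. So both complexes have
exact fibers on $N_{reg}$, and by Lemma \ref{lma:codim} they are exact. Hence $C$ has projective dimension at most
$3$, and $D$ at most $2$. For $N=\g$, the exactness of (\ref{eq:resC}) at $\X^1$ is Dixmier's theorem.

\begin{proposition}\label{prp:iso}
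There is a unique isomorphism of $R$-modules $M/D\to C$ that maps $\pi$ to $\eps_\ell$. It raises quasi-degrees by
$2$. Moreover, $M$ has projective dimension at most $2$.
\end{proposition}
\begin{proof}
By Lemma \ref{lma:local} and faithful flatness of $\O_x$ over the algebraic local ring, the sheaves $M/D$ and $C$
are generated on $V$ by $\pi$ and $\eps_\ell$, and these two sections have the same annihilator. So the isomorphism
exists over $V$ and is unique there.

Since $Z$ has codimension at least $5$, a module of projective dimension $p$ has no local cohomology $H^i_Z$ for
$i<5-p$. Thus $H^i_Z(C)=0$ for $i\leq1$ and $H^i_Z(D)=0$ for $i\leq2$. Also $H^i_Z(M)=0$ for $i\leq1$, because $M$
is the kernel of a map of free modules. The long exact sequence gives $H^i_Z(M/D)=0$ for $i\leq1$. Therefore
$$
  M/D=\Gamma(V,M/D)\cong\Gamma(V,C)=C.
$$
By uniqueness this isomorphism is homogeneous, and its degree is read off from $\pi\mapsto\eps_\ell$.

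The exact sequence $0\to D\to M\to C\to0$ shows that $\Ext^i(M,R)=0$ for $i>3$, and that $\Ext^3(M,R)$ is the
cokernel of a map $\p:\Ext^2(D,R)\to\Ext^3(C,R)$. Dualizing (\ref{eq:resC}) and (\ref{eq:resD}), we find that
$\Ext^3(C,R)\cong C$ and $\Ext^2(D,R)\cong S^2C$. On $V$ the map $\p$ is onto, because by (\ref{eq:localM}) the
module $M$ has projective dimension at most $1$ there. On $V$ the map $C\to S^2C$, $c\mapsto\eps_\ell c$, is onto
as well. So the endomorphism $c\mapsto\p(\eps_\ell c)$ of the coherent sheaf $C$ is surjective on $V$, hence
bijective on $V$. As $C=\Gamma(V,C)$, it is bijective. Thus $\p$ is onto and $\Ext^3(M,R)=0$.
\end{proof}

\subsection{Uniqueness and the determinantal formula}
\begin{thm}\label{thm:unique}
Let $e$ be any non-regular nilpotent element of a simple Lie algebra. A quasi-homogeneous polynomial bracket on $N$
that has negative quasi-degree and has $\chi_1,\dots,\chi_\ell$ as Casimirs is a constant multiple of $\pi$.
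\end{thm}
\begin{proof}
The generators of $D$ have quasi-degrees $n_i+n_j\geq0$, so $D$ is zero in negative quasi-degrees. The $q_i$ have
quasi-degree at least $2$, and so do $\eps_1,\dots,\eps_{\ell-1}$, by (\ref{eq:degrees}). The part of $C$ of
quasi-degree less than $2$ is therefore $\C\eps_\ell$. We conclude by Proposition \ref{prp:iso}.
\end{proof}

The next corollary contains the determinantal formula of \cite{DSV}, which is the case $r=1$. The identity itself
is known; what is new is that it characterizes $\pi$.

\begin{corollary}\label{cor:det}
There is a constant $c\in\C^*$ such that the quasi-homogeneous polynomial brackets $P$ that satisfy
$$
  P^r(\varphi_1,\dots,\varphi_{2r})
  =c\,\frac{d\varphi_1\we\dots\we d\varphi_{2r}\we d\chi_1\we\dots\we d\chi_\ell}{dq_1\we\dots\we dq_k}
$$
for all $\varphi_i\in R$ are exactly the brackets $\zeta\pi$ with $\zeta^r=1$.
\end{corollary}
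\begin{proof}
For $P=\pi$, both sides span the line $\we^{2r}\ker d\chi$ at each regular element. Their ratio is a unit on
$N_{reg}$, hence a constant; this fixes $c$. If $P^r=\pi^r$, then $P$ has quasi-degree $-2$. At a point where
$P^r\neq0$, the smallest subspace $E$ with $P^r\in\we^{2r}E$ is the image of $P^\sharp$. So this image is
$\ker d\chi$ on $N_{reg}$. Hence $P\in M$, and Theorem \ref{thm:unique} applies.
\end{proof}

\subsection{Generators}
We need a theorem of Solomon and Terao \cite{ST}. Consider the polynomial maps $\theta:\h\to\h$ such that
$\alpha^2$ divides $\alpha\circ\theta$ for every root $\alpha$. They form a free $\C[\h]$-module, with a basis
consisting of homogeneous maps of degree $d_\ell$.

\begin{thm}\label{thm:gen}
The module of polynomial brackets on $N$ with Casimirs $\chi_1,\dots,\chi_\ell$ is generated by
$\pi_1,\dots,\pi_\ell$ and the $X_{q_i}\we X_{q_j}$.
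\end{thm}
\begin{proof}
Suppose first that $e=0$, so that $N=\g$, and let $A=\C[\g]^\G$. By uniqueness, the isomorphism of Proposition
\ref{prp:iso} is $\G$-equivariant. So $M/D$ is generated by $\ell$ invariant elements $P_j$, whose quasi-degrees are
$2(d_\ell-d_j)-2=2d_{\ell+1-j}-6$. By averaging, they also generate $(M/D)^\G$ over $A$. Let $\Theta$ be the free
$A$-module $\bigoplus_jA\nabla G_j$, and consider the map
$$
  \Theta\longrightarrow(M/D)^\G,\qquad\theta\longmapsto\pi_\theta,\qquad
  \pi_\theta(\varphi,\psi)=\inn\theta{[\nabla\varphi,\nabla\psi]}.
$$
If $\theta$ has degree $m$, then $\pi_\theta$ has quasi-degree $2m-4$. With this grading the generators of $\Theta$
have the same quasi-degrees as the $P_j$. In each quasi-degree, the dimension of the source is therefore at least
that of the target. If the map is injective for $m\leq d_\ell-1$, it is bijective in this range, and its image
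contains all the $P_j$.

So let $\pi_\theta\in D$, with $m\leq d_\ell-1$. Choose root vectors with $\inn{e_\alpha}{e_{-\alpha}}=1$, and view
them as linear functions on $\g$. On $\h$, the function $\pi_\theta(e_\alpha,e_{-\alpha})$ equals
$\alpha\circ\theta$. Since $[x,e_{\pm\alpha}]=\pm\alpha(x)e_{\pm\alpha}$ for $x\in\h$, each function
$X_{q_i}(e_{\pm\alpha})$ is divisible by $\alpha$ on $\h$. Hence $\alpha^2$ divides $\alpha\circ\theta$. By
\cite{ST}, $\theta$ vanishes on $\h$, and by equivariance $\theta=0$. This proves the theorem for $N=\g$.

Now let $N$ be arbitrary. The projection $\g\to\n^\perp$ along $[\n,x]$ maps a bracket $P\in M(\g)$ to the bracket
$(\varphi,\psi)\mapsto P(\nabla\varphi,\nabla\psi)$ in $M(N)$. It maps $\pi_j$ to $\pi_j$. It maps Hamiltonian
vector fields to vector fields that annihilate $\chi$, so by (\ref{eq:resC}) it maps $D(\g)$ into $D(N)$. Since the
$dG_j$ vanish on $[\n,x]$, we also have
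\begin{equation}\label{eq:restrC}
  C(\g)\otimes_{\C[\g]}R=C(N).
\end{equation}
By Proposition \ref{prp:iso}, the induced map $(M/D)(\g)\otimes R\to(M/D)(N)$ is an endomorphism of $C(N)$ that
fixes $\eps_\ell$. It is the identity on $V$, hence it is the identity. In particular it is onto.
\end{proof}

Let us now take any element $x=s+e$ of a semi-simple Lie algebra, with its Jordan decomposition. Write
$\g(s)=\mathfrak z\oplus\g_1\oplus\dots\oplus\g_m$, with $\mathfrak z$ the center and the $\g_i$ simple. By
\cite[Prop.\ 2.1]{DSV} there is a transverse slice at $x$ that is a Poisson product
$\mathfrak z\times N_1\times\dots\times N_m$ of a trivial factor and slices $N_i\subset\g_i$ of the above type,
where the component of $e$ in $\g_i$ is now allowed to be regular. The linear functions on $\mathfrak z$ have
quasi-degree $2$.

\begin{corollary}\label{cor:general}
On this slice, the polynomial brackets that have the invariants of $\g$ as Casimirs are generated by the brackets
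$\pi_j$ of the factors $N_i$ and the exterior products of two Hamiltonian vector fields. Those of negative
quasi-degree are the linear combinations of the ATP-structures of the $N_i$.
\end{corollary}
\begin{proof}
The invariants of $\g(s)$ are algebraic over those of $\g$, so they are Casimirs of such a bracket. Decompose the
bracket according to pairs of factors. The components that involve $\mathfrak z$ or a regular factor vanish. The
component along $N_i$ lies in the module generated by $M(N_i)$. A mixed component lies in the module generated by
the $v\we v'$, where $v$ and $v'$ are vector fields on two different factors that annihilate their Casimirs. By
(\ref{eq:resC}), $v$ and $v'$ are combinations of Hamiltonian vector fields. Now apply Theorems \ref{thm:gen} and
\ref{thm:unique}.
\end{proof}

\section{The singular variety of nilpotent elements}\label{sec:N0}
In this section we show that $N_0=\chi^{-1}(0)$ alone determines its Poisson structure. A bracket on $N_0$ need not
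be the restriction of an element of $M$. The obstruction turns out to be a twisted vector field on
$L=N\cap\O_{sr}$, where $\O_{sr}$ is the subregular orbit, so we study such vector fields first.

Fix $e'\in\O_{sr}$, with its cocharacter $\lambda'$, its slice $N'$ and its Slodowy action $\rho'$. Let $\mathbf H$
be the identity component of its centralizer in $\G$. Let $\widetilde L$ be the inverse image of $L$ in the finite
cover $\widetilde\O=\G/\mathbf H$ of $\O_{sr}$. The action $\rho$ lifts to $\widetilde\O$ and $\widetilde L$ by
$g\mathbf H\mapsto\lambda(t)g\lambda'(t)^{-1}\mathbf H$.

\begin{lemma}\label{lma:positive}
A regular vector field on $\widetilde L$ of quasi-degree at most $-2$ is zero.
\end{lemma}
\begin{proof}
The symplectic form of $\widetilde L$ has quasi-degree $2$. It therefore suffices to show that a $1$-form $\gamma$
of quasi-degree $w\leq0$ is zero.

The variety $\Spec\C[\widetilde\O]$ is finite over $\overline{\O}_{sr}$ and has rational Gorenstein singularities
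(\cite{BR}, \cite[Lemma 2.5]{LO}). Let $Y$ be the inverse image of $N$ in it. Since $\G\times N\to\g$ is smooth, $Y$
also has rational Gorenstein, hence log terminal, singularities, and $Y\setminus\widetilde L$ has codimension at
least $2$. So $\gamma$ is a reflexive form on $Y$. The ring $\C[Y]$ is reduced and finite over $R$. It is therefore
non-negatively graded, with finite-dimensional part of degree $0$. Thus the action extends to a morphism
$a:\C\times Y\to Y$ that maps $\{0\}\times Y$ to a finite set.

By Kebekus's theorem \cite{KE}, reflexive forms have a functorial pull-back under all morphisms of log terminal
varieties, which extends the usual one. Hence $a^*\gamma$ is a regular form on $\C\times\widetilde L$. Its
restriction to $\{t\}\times\widetilde L$ is $t^w\gamma$ for $t\neq0$, and it is zero for $t=0$. Since $w\leq0$, this
forces $\gamma=0$.
\end{proof}

\begin{thm}\label{thm:N0}
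Let $e$ be any non-regular nilpotent element of a simple Lie algebra. Every quasi-homogeneous bracket on $\C[N_0]$
of quasi-degree at most $-2$ is a constant multiple of the restriction of $\pi$.
\end{thm}
\begin{proof}
Let $P$ be such a bracket. Put $R_0=\C[N_0]$, $C_0=C\otimes R_0$ and $V_0=V\cap N_0$. By Theorem \ref{thm:unique}
it suffices to lift $P$ to $M$.

\smallskip
(1) \emph{The obstruction.} Lift a derivation $v$ of $R_0$ to $\tilde v\in\X^1$, write
$\tilde v(\chi_j)=\sum_ia_{ij}\chi_i$, and put $\kappa(v)=\sum_ja_{\ell j}\eps_j\in C_0$. The $a_{ij}$ are unique
modulo $(\chi_1,\dots,\chi_\ell)$, because the $\chi_i$ form a regular sequence. Another lift changes $\kappa(v)$ by
an element of the image of $d\chi$. So $\kappa$ is well defined, it is $R_0$-linear, and it preserves
quasi-degrees. We obtain a derivation
$$
  \delta:R_0\to C_0,\qquad\delta(\varphi)=\kappa\bigl(P(\cdot,\varphi)\bigr),
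$$
of the same quasi-degree as $P$.

Near a point of $L$ we use the coordinates of Lemma \ref{lma:local}. Let $F^0(y)$ be the restriction of $F$ to
$\chi_1=\dots=\chi_{\ell-1}=0$. Then $N_0$ is the product of the space of the $z_a$ and the surface $F^0=0$. This
surface has a simple singularity (\cite{SL}), so $F^0$ lies in its Jacobian ideal $J^0$. Thus $C_0$ is the ring of
germs in $(y,z)$ modulo $J^0$. Since the surface is normal, we can write
$$
  P=b\,\pi_y+\sum_av_a\we\p_{z_a}+\sum_{a<a'}b_{aa'}\,\p_{z_a}\we\p_{z_{a'}},
$$
where $v_a$ is a vector field in the directions $y$ with $v_a(F^0)=c_aF^0$. We have $\kappa(v_a)=c_a\eps_\ell$,
while $\kappa$ vanishes on $K$ and on the $\p_{z_a}$. Hence
\begin{equation}\label{eq:delta}
  \delta(\varphi)=\sum_a\frac{\p\varphi}{\p z_a}\,\kappa(v_a).
\end{equation}
If $\kappa(v_a)=0$, then $c_a=\sum_ic_{ai}\,\p_iF^0$. In that case $v_a-F^0\sum_ic_{ai}\p_i$ annihilates $F^0$, so
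that $v_a$ agrees on $N_0$ with an element of $K$. By (\ref{eq:localM}), $P$ therefore lifts to $M$ locally on
$V_0$ as soon as $\delta$ vanishes on $V_0$.

\smallskip
(2) \emph{The obstruction vanishes.} Suppose that $\delta\neq0$ on $V_0$. Let $I$ be the ideal sheaf of $L$ in
$V_0$, and let $i$ be maximal such that $\delta$ takes its values in $I^iC_0$. By (\ref{eq:delta}), $\delta$ induces
a non-zero section of $\mathcal G\otimes T_L$ of quasi-degree at most $-2$, where $\mathcal G=I^iC_0/I^{i+1}C_0$.

The same construction for $N=\g$ gives a $\G\times\C^*$-equivariant vector bundle on $\O_{sr}$. By
(\ref{eq:restrC}) and transversality, its restriction to $L$ is $\mathcal G$. For the same reason its fiber at $e'$
is a subquotient of $C_0(N')$, so the weights of $\rho'$ on this fiber are non-negative. In the coordinates of Lemma
\ref{lma:local} for $\g$ at $e'$, the fiber is spanned by the classes of the $y^\nu\eps_\ell$, where $y^\nu$ is a
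monomial of degree $i$. The Lie algebra $\g(e')$ acts by Hamiltonian vector fields, and these map $y^\nu$ into $J$.
So $\mathbf H$ acts trivially on the fiber.

Consequently the pull-back of the bundle to $\widetilde\O$ has a frame $s_1,\dots,s_m$ of $\G$-invariant sections,
which we choose homogeneous. On $\G$-invariant sections the lifts of $\rho$ and of $\rho'$ act in the same way, so
the $s_j$ have non-negative quasi-degrees. On $\widetilde L$ our section becomes $\sum_js_j\otimes\xi_j$, where the
$\xi_j$ are vector fields of quasi-degree at most $-2$. They vanish by Lemma \ref{lma:positive}, which is a
contradiction.

\smallskip
(3) \emph{The local lifts glue and extend.} By Proposition \ref{prp:iso}, $M$ has a free resolution of length at
most $2$. This resolution is locally split on $N_{reg}$, and $N_0\setminus N_{reg}$ has codimension $2$ in the
Cohen--Macaulay variety $N_0$. By \cite{BE} it remains exact after tensoring with $R_0$. So $\overline M=M\otimes R_0$
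has projective dimension at most $2$ over $R_0$. Since $N_0\setminus V_0$ has codimension at least $4$, it follows
that $\overline M=\Gamma(V_0,\overline M)$.

On $V_0$, by (\ref{eq:localM}), $\overline M$ has projective dimension at most $1$ and is locally free outside
codimension $2$. It is therefore torsion-free there. The restriction map from $\overline M$ to the sheaf of brackets
on $N_0$ is generically an isomorphism, so it is injective on $V_0$. By (1) and (2), $P$ is a section of
$\overline M$ over $V_0$, hence over $N_0$. It thus lifts to an element of $M$, which we can take to be of the same
quasi-degree.
\end{proof}

In particular, any $\C^*$-equivariant isomorphism between two varieties $N_0$, possibly coming from different simple
Lie algebras, is a Poisson map up to a constant factor. In contrast with Theorem \ref{thm:unique}, we make no claim
about brackets of quasi-degree $-1$ on $N_0$.

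\section{The holomorphic case}\label{sec:hol}
In this section we drop homogeneity and work with germs at $e$. Two transverse slices at $e$ are locally isomorphic
by a Poisson map that preserves the Casimirs, so we may assume that $N=e+\g(f)$.

\begin{definition}
A germ at $e$ of a holomorphic Poisson structure on $N$ is \emph{admissible} if it has $\chi_1,\dots,\chi_\ell$ as
Casimirs and has rank $2r$ at all regular elements near $e$.
\end{definition}

\subsection{Relative forms and their periods}
By a \emph{relative form} we mean a holomorphic form along the fibers of $\chi$, defined on $U\cap N_{reg}$ for some
neighborhood $U$ of $e$. An example is $\omega=\pi^{-1}$. By Hartogs' theorem, $\pi^\sharp$ identifies relative
$2$-forms with germs of brackets with Casimirs $\chi_j$. Applying Theorem \ref{thm:unique} to the
quasi-homogeneous components, we see that every relative $2$-form is of the form
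\begin{equation}\label{eq:leading}
  \beta=c\,\omega+(\text{terms of quasi-degree at least }4),\qquad c\in\C.
\end{equation}
Then $\beta^r/\omega^r$ is a holomorphic germ with value $c^r$ at $e$. So the admissible structures are the
inverses of the closed relative $2$-forms with $c\neq0$. Note also that, by (\ref{eq:resC}), every holomorphic
vector field that annihilates $\chi$ vanishes at $e$.

Let $\theta=\sum_ja_j(G_1,\dots,G_\ell)\nabla G_j$, where the $a_j$ are holomorphic germs at $0$. This is an
equivariant map from a $\G$-stable neighborhood of $\mathcal N$ to $\g$. Pulling back the Kostant--Kirillov forms by
$\theta$ and restricting to $N$, we get a closed relative form $\omega_\theta$, with
$\omega_\theta([a,x],[b,x])=\inn{\theta(x)}{[a,b]}$. We fix the sign convention so that $\omega_\theta=\omega$ when
$\theta$ is the identity.

Let $\B$ be the variety of Borel subalgebras, and put $\widetilde N=\{(x,\mathfrak b)\in N\times\B\mid x\in\mathfrak b\}$.
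We denote the natural maps by $\mu:\widetilde N\to N$ and $p:\widetilde N\to\h$, and the Springer fiber
$\mu^{-1}(e)$ by $\B_e$. We recall some facts about this simultaneous resolution (see \cite[5.3]{SL},
\cite[4.2]{SL2} and \cite[\S5]{LNSS1}).
\begin{enumerate}
\item[-] The map $p$ is smooth and is a trivial $C^\infty$ fibration. The space $\B_e$ is connected, and its
  inclusion in $\widetilde N$ is a homotopy equivalence.
\item[-] The open set $\mu^{-1}(N_{reg})=N_{reg}\times_{\h/\W}\h$ has a complement of codimension at least $2$.
  For regular $t$ we have $p^{-1}(t)=N\cap\G\cdot t$.
\item[-] The map $\mu$ is projective and generically finite, and the canonical bundle of $\widetilde N$ is trivial.
  So $R^1\mu_*\O=0$, by the theorem of Grauert and Riemenschneider.
\end{enumerate}
We identify all the spaces $H^2(p^{-1}(t),\C)$ with $\mathcal H=H^2(\B_e,\C)$. By \cite[Thm 1.3 and \S5]{LNSS1},
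the restriction map $\h\cong H^2(\B,\C)\to\mathcal H$ is injective, and it is bijective except for the following
orbits, which we call \emph{exceptional}:
\begin{enumerate}
\item[-] the subregular orbits in types $B_\ell$ and $F_4$;
\item[-] the orbits of Jordan types $[\ell,\ell]$ and $[2\ell-2i,2i]$, $1\leq i\leq\ell/2$, in type $C_\ell$;
\item[-] the orbits of dimensions $8$ and $10$ in type $G_2$.
\end{enumerate}

By Hartogs' theorem, a closed relative $2$-form $\beta$ pulls back to a closed form along the fibers of $p$, defined
near $\B_e$. Move a $2$-cycle $\sigma$ of $\B_e$ continuously to cycles $\sigma_t$ in $p^{-1}(t)$. The integrals
$\int_{\sigma_t}\beta$ define a holomorphic germ $[\beta]:(\h,0)\to\mathcal H$, the \emph{period map} of $\beta$.
Averaging over the unit circle in $\C^*$ shows that the homogeneous components of $[\beta]$ are the period maps of
the quasi-homogeneous components of $\beta$.

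Let $\mathbf T$ be the maximal torus with Lie algebra $\h$. For $\xi\in\h$, the invariant form on $\G/\mathbf T$
with value $\inn\xi{[\cdot,\cdot]}$ at the base point has class $\xi$, once the isomorphism $\h\cong H^2(\B,\C)$ is
suitably normalized. Hence
\begin{equation}\label{eq:period}
  [\omega_\theta](t)=\theta(t),\qquad\text{and in particular}\qquad[\omega](t)=t.
\end{equation}

\begin{lemma}\label{lma:exact}
If $e$ is not exceptional, then every closed relative $2$-form can be written as $\beta=\omega_\theta+d\gamma$, for
some $\theta$ as above and some relative $1$-form $\gamma$.
\end{lemma}
\begin{proof}
We first show that $[\beta]:\h\to\mathcal H=\h$ is $\W$-equivariant. We may assume that $\beta$ is
quasi-homogeneous, hence globally defined. For regular $t$, the equality $[\beta](t)=\xi$ means that $\beta$ is
cohomologous on $N\cap\G\cdot t$ to the invariant form whose value at $t$ is given by $\xi$. For $w\in\W$, the value
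of the same form at $wt$ is given by $w\xi$. So $[\beta](wt)=w[\beta](t)$.

The equivariant maps $\h\to\h$ are generated over the invariants by the $\nabla G_j$ (\cite{SO}). So
$[\beta]=\theta|_\h$ for some $\theta$. Subtracting $\omega_\theta$, we may assume that $[\beta]=0$.

Restrict all sheaves to $\B_e$, and let $\mathcal Z^i\subset\Omega^i_p$ be the sheaf of closed $i$-forms along the
fibers of $p$. We have exact sequences
$$
  0\to p^{-1}\O_\h\to\O\to\mathcal Z^1\to0,\qquad0\to\mathcal Z^1\to\Omega^1_p\to\mathcal Z^2\to0,
$$
and $H^1(\B_e,\O)=(R^1\mu_*\O)_e=0$. They give injections
$$
  H^0(\mathcal Z^2)/dH^0(\Omega^1_p)\hookrightarrow H^1(\mathcal Z^1)\hookrightarrow
  H^2(\B_e,p^{-1}\O_\h)=\mathcal H\otimes\O_{\h,0},
$$
whose composition is the period map, up to sign. Thus $\mu^*\beta=d\tilde\gamma$ on $\mu^{-1}(U)$, for some
neighborhood $U$ of $e$. Over $U\cap N_{reg}$ we average $\tilde\gamma$ over $\W$. The result descends to the
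required form $\gamma$.
\end{proof}

\subsection{The classification}
\begin{thm}\label{thm:hol}
Let $e$ be a non-regular nilpotent element of a simple Lie algebra. All admissible Poisson structures are isomorphic
to $\pi$, as holomorphic germs at $e$, if and only if $e$ is not exceptional. In particular, this holds for every
non-regular nilpotent orbit in types $A$, $D$ and $E$.
\end{thm}
\begin{proof}
Suppose that $e$ is not exceptional. Let $\beta=\omega_\theta+d\gamma$ be the inverse of an admissible structure,
with leading term $c\omega$. By (\ref{eq:leading}) and (\ref{eq:period}), the linear part of $\theta$ is
$x\mapsto cx$. So the forms $\beta_s=\omega_\theta+s\,d\gamma$, $0\leq s\leq1$, all have the leading term $c\omega$,
and they are non-degenerate on a common set $U\cap N_{reg}$. The vector fields $v_s$ along the fibers that are
defined by $\imath_{v_s}\beta_s=-\gamma$ extend to $U$ and vanish at $e$. Their flow is therefore defined near $e$
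up to time $1$, and as in Moser's argument it pulls $\beta$ back to $\omega_\theta$.

The map $\theta$ is a local biholomorphism at $0$. By equivariance it is also one at $e$, since $e$ has conjugates
arbitrarily close to $0$. As $\nabla G_j(e)\in\g(2d_j-2)$, we have $\theta(e)\in ce+\bigoplus_{i\geq4}\g(i)$, so
$\theta(e)$ is conjugate to $e$. Thus $\theta$ maps the germ $(N,e)$ to a transverse slice to $\G\cdot e$ at
$\theta(e)$. By the definition of $\omega_\theta$, it maps $\omega_\theta^{-1}$ to the transverse Poisson structure
of this slice. The latter is isomorphic to $\pi$ by \cite{WE}.

\smallskip
Suppose now that $e$ is exceptional, so that $\dim\mathcal H>\ell$. The generic fiber of $\chi$ is smooth and
affine, and its second algebraic de Rham cohomology group has dimension $\dim\mathcal H$ over the function field of
$\C^\ell$. Choose a closed form on it whose class is not in the span of the $\omega_{\nabla G_j}$. Clear its
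denominators and multiply it by $\chi_1$. We obtain a closed relative form $\eta$ without a term of quasi-degree
$2$, such that $[\eta]$ does not take all its values in $\h$. Then $\beta=\omega+\eta$ is the inverse of an
admissible structure $P$. The Taylor coefficients of $[\beta]$ span a subspace of $\mathcal H$ that contains $\h$
strictly. Equivalently, the functions $t\mapsto\int_{\sigma_t}\beta$ span a space of dimension greater than $\ell$.

Assume that a germ of a biholomorphism $\Phi$ maps $P$ to $\pi$. Then $\Phi$ preserves $N_{reg}$, and the functions
$\chi_j\circ\Phi$ are Casimirs of $P$. Let $t$ vary in a small ball of regular elements of $\h$, close to $0$. The
cycles $\sigma_t$ lie in a connected copy of $\B_e$ in $p^{-1}(t)$, and $\Phi$ maps this copy into a single fiber of
$\chi$. The resulting map from the ball to $\C^\ell$ is open, because $\chi\circ\Phi$ is a submersion on $N_{reg}$.
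After passing to a smaller ball, this fiber is therefore $p^{-1}(t')$, where $t'\in\h$ is regular and depends
continuously on $t$. The cycles $\Phi(\sigma_t)$ form a continuous family, so their class in $H_2(\B_e)$ is
constant. By (\ref{eq:period}),
$$
  \int_{\sigma_t}\beta=\int_{\Phi(\sigma_t)}\omega
$$
is a linear function of $t'$. These functions of $t$ thus span a space of dimension at most $\ell$, which is a
contradiction.
\end{proof}

\section{Examples}\label{sec:examples}
We illustrate the results with three examples, which also show their limits.

\smallskip\noindent
1) For the zero orbit of $\mathfrak{sl}_n$ we may take $\pi_j(a,b)(x)=\operatorname{Trace}(x^j[a,b])$, for linear
functions $a$ and $b$. When $n\geq3$, the bracket $\pi_2$ is non-zero and has quasi-degree $0$. So the bound in
Theorem \ref{thm:unique} cannot be improved in general.

For $n=4$ we have $r=6$. Transposition preserves all the invariants and the volume form, but it changes $\pi$ into
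$-\pi$. Hence no formula that is natural in the Casimirs and the volume form can produce $\pi$ for all orbits. In
this sense the determinantal formula of \cite{DSV} can only be extended implicitly, as in Corollary \ref{cor:det}.

\smallskip\noindent
2) For the orbit of Jordan type $[2n-2,1,1]$ in $\mathfrak{sp}_{2n}$, the variety $N_0$ is the hypersurface
$$
  a^2x+2aby+b^2z+\Delta^n=0,\qquad\Delta=xz-y^2,
$$
where $x,y,z$ have quasi-degree $2$ and $a,b$ have quasi-degree $2n-1$ (\cite{LNSS1}). One checks directly that the
defining polynomial is a Casimir of the following bracket of quasi-degree $-2$:
\begin{gather*}
  \{x,y\}=x,\quad\{x,z\}=2y,\quad\{y,z\}=z,\quad\{a,b\}=-\tfrac n2\Delta^{n-1},\\
  \{x,a\}=-b,\quad\{y,a\}=\tfrac12a,\quad\{y,b\}=-\tfrac12b,\quad\{z,b\}=a,\quad\{x,b\}=\{z,a\}=0.
\end{gather*}
By Theorem \ref{thm:N0} it is the ATP-structure, up to a constant; there is no need to perform the Dirac reduction
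or to check the Jacobi identity. This recovers a result of \cite{LNSS2} and \cite{NA}.

\smallskip\noindent
3) The subregular orbit of type $B_2$ is exceptional. In suitable coordinates $x,y,z,\chi_1$ on $N$, and for a
suitable choice of invariants, $\chi_2=xy-z^4-\chi_1z^2$, and $\omega$ is a constant multiple of $x^{-1}dx\we dz$.
The polynomial Poisson structure $(1+z)\pi$ is admissible. Let $\pm t_1,\pm t_2$ be the roots of
$z^4+\chi_1z^2+\chi_2$. Up to a constant, the periods of $\omega$ are the differences of these four roots, and they
span a space of dimension $2$. The periods of $(1+z)^{-1}\omega$ are the differences of the four functions
$\log(1\pm t_i)$, and they span a space of dimension $3$. By the proof of Theorem \ref{thm:hol}, $(1+z)\pi$ is not
isomorphic to $\pi$.

\end{document}
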